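\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Empirical Bernstein in smooth Banach spaces:\\ sharp constants and weak variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empirical Bernstein inequality of Martinez-Taboada and Ramdas gives confidence balls for the mean of bounded, martingale-dependent data in a $(2,D)$-smooth Banach space. For iid data, $\sqrt n$ times the radius tends to $D\sigma\sqrt{2\log(2/\alpha)}$, where $\sigma^2=\E\|X-\mu\|^2$. We improve on this result under the same assumptions. We first give a supermartingale that dominates theirs on every path, allows any predictable centering, and has the optimal penalty in Hilbert spaces. A second supermartingale yields an empirical, time-uniform version of Bousquet's inequality. Its limiting radius is $D\sigma+\sigma_*\sqrt{2\log(1/\alpha)}$, where $\sigma_*^2$ is the largest variance in a single direction. From these we obtain, in every separable 2-smooth space, nonasymptotic confidence balls around the sample mean whose leading term cannot be improved: it is the Gaussian quantile for a fixed sample size, and $\sigma_*\sqrt{2\log\log t/t}$ for a confidence sequence.
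\end{abstract}

\section{Introduction}

An empirical Bernstein inequality bounds the error of a sample mean by the observed spread of the data. It therefore adapts to a small variance that is not known in advance. For real random variables, the supermartingale of \cite{howard,wsr} does this uniformly in time and under martingale dependence.

Martinez-Taboada and Ramdas \cite{mtr} extended this construction to 2-smooth Banach spaces, with no dependence on the dimension. Their radius agrees to first order with that of Pinelis' Bernstein inequality \cite{pinelis}, which uses the true variance.

Two gaps remain. On the real line, their supermartingale is weaker than the scalar one: the range constant is doubled, the weights are capped, and the centering is prescribed. More importantly, Pinelis' inequality is itself loose in high dimension. It multiplies $\log(1/\alpha)$ by the \emph{strong} variance $\sigma^2=\E\|X-\mu\|^2$. For independent data, the inequalities of Talagrand \cite{talagrand} and Bousquet \cite{bousquet} multiply it only by the \emph{weak} variance $\sigma_*^2$, the largest variance of a linear functional of norm one. In a Hilbert space these are the trace and the top eigenvalue of the covariance. This paper closes both gaps.

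\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main}, consists of two supermartingales. It has the following consequences.
\begin{enumerate}
\item \emph{A pathwise improvement of \cite[Theorem 1]{mtr}.} For the same weights and centering, our first supermartingale has a smaller penalty. It also allows larger weights, arbitrary predictable centering and time-varying means. In Hilbert spaces its penalty is optimal (Proposition~\ref{prop:optimal}).
\item \emph{An empirical Bousquet inequality for martingales} (Corollary~\ref{cor:closed}). In the leading term of this bound, neither the strong variance nor the smoothness constant $D$ multiplies $\log(1/\alpha)$ (Proposition~\ref{prop:limit}).
\item \emph{Optimal leading terms.} For a fixed sample size, we construct a radius that is valid for every $n$ and converges, after scaling, to the Gaussian quantile (Theorem~\ref{thm:efficient}). In the sequential setting, we give a confidence sequence that attains the exact constant in the law of the iterated logarithm, or LIL (Corollary~\ref{cor:lil}). Neither limit involves $D$.
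\end{enumerate}
All coverage guarantees hold under martingale dependence. Independence is used only to evaluate limits. The first two items have small explicit constants, whereas Theorem~\ref{thm:efficient} is an attainability result that is not meant for moderate $n$.

\subsection{Related work}

The closest work is \cite{mtr}, which we recall in Section~\ref{sec:known}. The use of the hyperbolic cosine in smooth spaces is due to Pinelis \cite{pinelis}.

\subsubsection*{Bounded vector-valued concentration inequalities}
Empirical Bernstein bounds in $\R^d$ have been derived by covering and variational arguments \cite{whitehouse,cwr,chugg}. In separable Hilbert spaces, Janz \cite{janz} recently proved a self-normalized Bennett inequality and deduced a time-uniform norm bound in terms of the trace and operator norm of the predictable covariance. His ellipsoids retain spectral information that our balls do not. However, they need an inner product, and the predictable covariance is not observed in our problem. For iid data, one can also estimate the unknown quantities in Bousquet's inequality, or use the bootstrap \cite{maillard}. We know of no earlier empirical inequality for martingales in 2-smooth spaces that separates the two variances with sharp constants.

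\subsubsection*{Scalar empirical Bernstein inequalities and Gaussian efficiency}
The scalar supermartingale combines an inequality of Fan, Grama and Liu \cite{fan} with a recentering argument of Howard et al.\ \cite{howard}. Our proofs use vector versions of both. Nonasymptotic intervals whose width attains the Gaussian quantile go back to Romano and Wolf \cite{romano}; see also \cite{austern}. Under martingale dependence they were obtained in \cite{mtrgauss}. Ramdas and Martinez-Taboada \cite{rmt} then treated unbounded data, gave a scalar confidence sequence with the exact LIL constant, and built efficient ellipsoids in a fixed finite dimension. The finite-dimensional step in our proof of Theorem~\ref{thm:efficient} uses the same ingredients as theirs: a pilot sample, a covariance check, and a Gaussian continuation in the tradition of \cite{bolthausen}. The new step is the passage to infinite dimensions and non-Euclidean norms.

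\subsubsection*{Gambling-based concentration}
Rakhlin and Sridharan \cite{rs17} showed how regret bounds give martingale tail bounds in Banach spaces. This route was followed in \cite{jun}, and in \cite{cutkosky}, which contains a Hilbert-space empirical Bernstein bound up to constants and logarithmic factors. Our second supermartingale belongs to this line. Its proof runs follow-the-regularized-leader on the logarithm of a gambler's wealth, with the unknown conditional mean serving as a hint in the sense of \cite{rs13}.

\subsection{Paper outline}
Section~\ref{sec:prelim} sets notation and Section~\ref{sec:known} recalls the benchmarks. Section~\ref{sec:main} states the main theorem and its consequences. Section~\ref{sec:proof} proves the main theorem, and Section~\ref{sec:conclusion} concludes. Auxiliary lemmas are proved in Appendix~\ref{app:lemmas}, Theorem~\ref{thm:efficient} in Appendix~\ref{app:efficient}, and all corollaries and propositions in Appendix~\ref{app:rest}.

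\section{Preliminaries}\label{sec:prelim}

\subsection{Nonnegative supermartingales and Ville's inequality}
Fix a filtration $(\F_t)_{t\ge0}$ and write $\E_t=\E[\,\cdot\mid\F_t]$. A sequence is \emph{predictable} if its $t$-th term is $\F_{t-1}$-measurable. Expectations of random vectors are Bochner integrals. We write $\bar X_t=t^{-1}\sum_{i\le t}X_i$ and $\bar X_0=0$.

\begin{fact}[Ville \cite{ville}]
If $(S_t)$ is a nonnegative supermartingale with $S_0=1$, then $\Pb(\exists t: S_t\ge1/\alpha)\le\alpha$ for all $\alpha>0$.
\end{fact}

\subsection{2-smooth Banach spaces}
\begin{definition}
A Banach space $\X$ is $(2,D)$-smooth if
\begin{equation}\label{eq:smooth}
\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2\qquad\text{for all }x,y\in\X.
\end{equation}
\end{definition}
Hilbert spaces satisfy this with $D=1$, and $L^p$ with $D=\sqrt{p-1}$ for $2\le p<\infty$ \cite{pinelis}. From now on $\X\ne\{0\}$ is real, separable and $(2,D)$-smooth, so $D\ge1$. Let $K$ be the closed unit ball of the dual $\X^*$. We use the functions
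\[
\psi_E(s)=-\log(1-s)-s\quad(|s|<1),\qquad
\Psi_D(s)=\psi_E(s)+\frac{(D^2-1)s^2}{2}\quad(0\le s<1).
\]
The series $\psi_E(s)=\sum_{k\ge2}s^k/k$ shows that $\psi_E(s)/s^2$ increases on $(0,1)$, and that
\begin{equation}\label{eq:psi}
\psi_E(-s)\le\psi_E(s)\le\frac{s^2}{2(1-s)},\qquad \Psi_D(s)\le D^2\psi_E(s),\qquad 0\le s<1.
\end{equation}

\section{Bousquet and (empirical) Bernstein concentration}\label{sec:known}

Whenever the data are iid copies of a bounded $X$ with mean $\mu$, we assume that $X$ is not constant and put
\[
\sigma^2=\E\|X-\mu\|^2,\qquad \sigma_*^2=\sup_{u\in K}\E\ip{u}{X-\mu}^2,\qquad\text{so that } 0<\sigma_*\le\sigma .
\]

\subsection{The empirical Bernstein inequality of Martinez-Taboada and Ramdas}
The setting of \cite{mtr} is
\begin{equation}\label{eq:model}
\E_{t-1}X_t=\mu,\qquad\|X_t\|\le B\qquad(t\ge1).
\end{equation}
Let $\gamma_t\in(0,0.8]$ be predictable, $\bar\mu_0=0$ and $\bar\mu_t=\sum_{i\le t}\gamma_iX_i/\sum_{i\le t}\gamma_i$. Their Theorem~1 states that
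\begin{equation}\label{eq:mtr}
\cosh\Big(\Big\|\sum_{i\le t}\gamma_i\frac{X_i-\mu}{4BD}\Big\|\Big)
\exp\Big(-\sum_{i\le t}\frac{\psi_E(\gamma_i)}{(4B)^2}\|X_i-\bar\mu_{i-1}\|^2\Big)
\end{equation}
is a supermartingale. For iid data and tuned weights, $\sqrt n$ times the resulting radius tends to $D\sigma\sqrt{2\log(2/\alpha)}$. Their upper LIL has the constant $D\sigma$.

\subsection{Bousquet's inequality and the Gaussian limit}
Let the data be iid with $\|X-\mu\|\le c$, and let $N_n=\sum_{i\le n}(X_i-\mu)$. Bousquet \cite{bousquet} proved that, with probability at least $1-e^{-L}$,
\begin{equation}\label{eq:bousquet}
\|N_n\|\le\E\|N_n\|+\sqrt{2\big(n\sigma_*^2+2c\,\E\|N_n\|\big)L}+cL/3 .
\end{equation}
In our spaces $\E\|N_n\|\le D\sigma\sqrt n$. Since $\X$ has type 2, the central limit theorem of \cite{hjp} also applies: $N_n/\sqrt n$ converges in law to a centered Gaussian vector $G\in\X$ with the covariance of $X$. We write
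\[
q_\alpha=\inf\{r:\Pb(\|G\|\le r)\ge1-\alpha\}.
\]

\section{Sharp empirical Bernstein in 2-smooth Banach spaces}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $(X_t)_{t\ge1}$ be an adapted integrable sequence in $\X$, with $\mu_t=\E_{t-1}X_t$. Let $m_t\in\X$ and $\lambda_t\ge0$ be predictable, and put
\[
z_t=\lambda_t(X_t-m_t),\qquad M_t=\sum_{i\le t}\lambda_i(X_i-\mu_i).
\]
Assume that $\|z_t\|<1$ almost surely for every $t$.
\begin{enumerate}
\item[(a)] The process
\[
S_t=\cosh(\|M_t\|)\exp\Big(-\sum_{i\le t}\Psi_D(\|z_i\|)\Big)
\]
is a nonnegative supermartingale with $S_0=1$.
\item[(b)] For any predictable sequence $0<\beta_1\le\beta_2\le\cdots$, the process
\[
S_t^*=\exp\bigg(\sup_{u\in K}\Big\{\ip{u}{M_t}-\sum_{i\le t}\psi_E(-\ip{u}{z_i})-\frac{\beta_t}2\|u\|^2\Big\}
-\frac{D^2}2\sum_{i\le t}\frac{\|z_i\|^2}{\beta_i(1-\|z_i\|)^2}\bigg),
\]
with $S_0^*=1$, is a nonnegative supermartingale.
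\end{enumerate}
\end{theorem}

To compare part (a) with \eqref{eq:mtr}, assume \eqref{eq:model} and take $\lambda_t=\gamma_t/(4BD)$ and $m_t=\bar\mu_{t-1}$. The two hyperbolic cosines then agree, and $\|z_t\|\le\gamma_t/(2D)$. By \eqref{eq:psi} and the monotonicity of $\psi_E(s)/s^2$,
\[
\Psi_D(\|z_t\|)\le\frac{4D^2\psi_E(\gamma_t/(2D))}{(4B)^2}\,\|X_t-\bar\mu_{t-1}\|^2 .
\]
Hence \eqref{eq:mtr} remains a supermartingale when $\psi_E(\gamma)$ is replaced by the strictly smaller quantity
\[
4D^2\psi_E\Big(\frac{\gamma}{2D}\Big)=\sum_{k\ge2}\frac{\gamma^k}{k(2D)^{k-2}},
\]
and the weights may then range over $(0,2D)$. For $\gamma=0.8$ and $D=1$, the coefficient drops from $0.81$ to $0.44$. In a Hilbert space we recover the scalar constants of \cite{wsr}.

The next result shows that $\Psi_D$ is pointwise optimal when $D=1$. It also shows that its quadratic coefficient is optimal in every space, if $D$ is the best constant in \eqref{eq:smooth}.

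\begin{proposition}\label{prop:optimal}
Suppose that Theorem~\ref{thm:main}(a) holds in $\X$ with a Borel function $g:[0,1)\to[0,\infty)$ in place of $\Psi_D$. If $g(s)=o(s)$ as $s\downarrow0$, then $g\ge\psi_E$. If $\limsup_{s\downarrow0}2g(s)/s^2\le C^2$, then $\X$ is $(2,C)$-smooth.
\end{proposition}

Ville's inequality turns the two supermartingales into bounds with observable right-hand sides.

\begin{corollary}\label{cor:ball}
In the setting of Theorem~\ref{thm:main}, let $\alpha\in(0,1)$. Each of the following holds with probability at least $1-\alpha$, simultaneously for all $t\ge1$:
\begin{align}
\|M_t\|&\le\log\frac2\alpha+\sum_{i\le t}\Psi_D(\|z_i\|),\label{eq:balla}\\
\|M_t\|&\le\log\frac1\alpha+\frac12\sup_{u\in K}\sum_{i\le t}\frac{\ip{u}{z_i}^2}{1-\|z_i\|}
+\frac{\beta_t}2+\frac{D^2}2\sum_{i\le t}\frac{\|z_i\|^2}{\beta_i(1-\|z_i\|)^2}.\label{eq:ballb}
\end{align}
\end{corollary}

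If $\mu_t\equiv\mu$, dividing by $\sum_{i\le t}\lambda_i$ gives a confidence ball for $\mu$ around $\sum_{i\le t}\lambda_iX_i/\sum_{i\le t}\lambda_i$. In a Hilbert space, the supremum in \eqref{eq:ballb} is the top eigenvalue of the Gram matrix of the vectors $z_i/\sqrt{1-\|z_i\|}$. In other spaces, any upper bound on it may be used.

Constant parameters give closed forms. Define the empirical strong and weak variations
\[
T_t=\sum_{i\le t}\|X_i-m_i\|^2,\qquad W_t=\sup_{u\in K}\sum_{i\le t}\ip{u}{X_i-m_i}^2\le T_t,
\]
and let $N_t=\sum_{i\le t}(X_i-\mu_i)$.

\begin{corollary}[Empirical Bernstein and Bousquet inequalities]\label{cor:closed}
Let $(X_t)$ be adapted and integrable, let $(m_t)$ be predictable, and suppose that $\|X_t-m_t\|\le c$ for all $t$, where $c>0$. For all $\tau,w,L>0$,
\begin{align}
\Pb\Big(\exists t:\ T_t\le\tau,\ \|N_t\|>D\sqrt{2\tau L}+cL\Big)&\le2e^{-L},\label{eq:closeda}\\
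\Pb\Big(\exists t:\ T_t\le\tau,\ W_t\le w,\ \|N_t\|>D\sqrt\tau+\sqrt{2\big(w+2cD\sqrt\tau\big)L}+cL\Big)&\le e^{-L}.\label{eq:closedb}
\end{align}
\end{corollary}

The threshold in \eqref{eq:closedb} is that of \eqref{eq:bousquet}, with $D\sqrt\tau$ in place of $\E\|N_n\|$, $w$ in place of $n\sigma_*^2$, and $cL$ in place of $cL/3$. It needs no independence, holds at all times, and involves only observed variations.

\subsection{Fixed sample size confidence sets}

Assume \eqref{eq:model}, fix $n$, and take $m_t=\bar X_{t-1}$. Put $L=\log(1/\alpha)$, $n_0=\lfloor\sqrt n\rfloor$, and
\[
\hat\sigma_t^2=\frac{B^2+T_t}{t+1},\qquad \hat w_t=\frac{B^2+W_t}{t+1}.
\]
We use \eqref{eq:ballb} with
\[
\lambda_t=\min\bigg\{\sqrt{\frac{2L}{n\hat w_{t-1}}},\frac1{4B}\bigg\},\qquad
\beta_t=\begin{cases}D\sqrt{2L},&t\le n_0,\\[2pt] D\sqrt{2L\hat\sigma_{n_0}^2/\hat w_{n_0}},&t>n_0.\end{cases}
\]
These choices are admissible because $\|z_t\|\le1/2$ and $\hat w_t\le\hat\sigma_t^2$.

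\begin{proposition}\label{prop:limit}
For iid data, $\sqrt n$ times the radius of this ball at time $n$ converges almost surely to
\[
D\sigma+\sigma_*\sqrt{2\log(1/\alpha)}.
\]
\end{proposition}

At $\alpha=0.05$, this is below the limit of \cite{mtr} whenever $\sigma_*\le0.7D\sigma$. That covers every distribution when $D\ge1.43$, and every Hilbert-valued distribution with effective rank $\sigma^2/\sigma_*^2\ge2.05$. For nearly one-dimensional data, \eqref{eq:balla} is the better choice.

The next theorem identifies the best possible limit and attains it for all distributions at once.

\begin{theorem}\label{thm:efficient}
Fix $\X$, $B$ and $\alpha\in(0,1)$. There are statistics $R_n=R_n(X_1,\dots,X_n)$, given in \eqref{eq:Rn}, with the following properties.
\begin{enumerate}
\item[(i)] Under \eqref{eq:model}, $\Pb(\|\bar X_n-\mu\|\le R_n)\ge1-\alpha$ for every $n$.
\item[(ii)] For iid data, $\sqrt nR_n\to q_\alpha$ almost surely.
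\end{enumerate}
Conversely, if radii $R_n'$ satisfy (i), and $\sqrt nR_n'$ converges in probability to a constant $r$ under an iid law, then $r\ge q_\alpha$ for that law.
\end{theorem}

The construction uses a Gaussian approximation for finitely many functionals, chosen so that they nearly determine the norm on a finite-dimensional subspace $E$. What remains is the distance from the sum to $E$. This is a norm on the quotient $\X/E$, which is again $(2,D)$-smooth, so Theorem~\ref{thm:main} controls it from the data. No basis or bounded projection is needed.

\subsection{Anytime valid confidence sequences}

We remove the budgets $\tau$ and $w$ from \eqref{eq:closedb} by stitching, as in \cite{howard}.

\begin{corollary}\label{cor:stitch}
In the setting of Corollary~\ref{cor:closed}, let $\alpha\in(0,1)$, $\epsilon\in(0,1]$ and $\rho=1+\epsilon$. Put $\bar T_t=T_t\vee c^2$, $\bar W_t=W_t\vee c^2$ and
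\[
\ell_t=\log\frac{(1+1/\epsilon)^2}{\alpha}+\rho\log\Big(2+\log_\rho\frac{\bar W_t}{c^2}\Big)+\rho\log\Big(2+\log_\rho\frac{\bar T_t}{\bar W_t}\Big).
\]
With probability at least $1-\alpha$, for all $t\ge1$,
\[
\|N_t\|\le r_t(\epsilon,\alpha):=D\sqrt{\rho\bar T_t}+\sqrt{2\Big(\rho\bar W_t+2cD\sqrt{\rho\bar T_t}\Big)\ell_t}+c\,\ell_t .
\]
\end{corollary}

\begin{corollary}\label{cor:lil}
Assume \eqref{eq:model}, take $m_t=\bar X_{t-1}$ and $c=2B$, and let
\[
R_t^{\mathrm{CS}}=\frac1t\inf_{j\in\{1,2,\dots\}}r_t\Big(\frac1j,\frac{\alpha}{j(j+1)}\Big).
\]
Then $\Pb(\|\bar X_t-\mu\|\le R_t^{\mathrm{CS}}\text{ for all }t\ge1)\ge1-\alpha$. For iid data,
\[
R_t^{\mathrm{CS}}\sqrt{\frac{t}{2\log\log t}}\longrightarrow\sigma_*\qquad\text{almost surely}.
\]
For any radii with the same coverage property, the corresponding limit superior is at least $\sigma_*$ with probability at least $1-\alpha$.
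\end{corollary}

It is classical that $\sigma_*$ governs the LIL for iid sums in these spaces \cite[Chapter 8]{lt}. Corollary~\ref{cor:lil} attains that constant with a data-driven bound that is valid from the first observation.

\subsection{An example}

Let $X\in\R^d$ have covariance proportional to the identity, so that $D=1$, $\sigma_*=\sigma/\sqrt d$ and $q_\alpha=\sigma(\chi^2_{d,1-\alpha}/d)^{1/2}$. The Euclidean experiments of \cite{mtr} are of this type, with $d=5$. The table evaluates the limiting constants, in units of $\sigma$, at $\alpha=0.05$.
\begin{center}
\begin{tabular}{c|ccc|cc}
&\multicolumn{3}{c|}{fixed sample size}&\multicolumn{2}{c}{LIL constant}\\
$d$&\cite{mtr}&Proposition~\ref{prop:limit}&Theorem~\ref{thm:efficient}&\cite{mtr}&Corollary~\ref{cor:lil}\\\hline
1&2.72&3.45&1.96&1&1\\
5&2.72&2.09&1.49&1&0.45\\
100&2.72&1.24&1.12&1&0.10
\end{tabular}
\end{center}
The ratio of the limit in Proposition~\ref{prop:limit} to $q_\alpha$ tends to one as $d\to\infty$ with $\alpha$ fixed, and also as $\alpha\to0$ with $d$ fixed. So neither of its two coefficients can be reduced.

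\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\bar z_t=\E_{t-1}z_t=\lambda_t(\mu_t-m_t)$, so that $M_t=M_{t-1}-\bar z_t+z_t$. Both parts follow one plan. We apply the predictable shift $-\bar z_t$ first, and bound the new value of the process by an affine function of $z_t$. The conditional expectation of that affine function then cancels the shift. The three lemmas below are proved in Appendix~\ref{app:lemmas}.

\subsubsection*{Step 1: Two consequences of smoothness}

For $x\ne0$, let $u_x\in K$ satisfy $\ip{u_x}{x}=\|x\|$, and let $u_0=0$. The next two lemmas are standard forms of smoothness and of its dual property; see \cite{bcl}.

\begin{lemma}\label{lem:primal}
For all $x,z\in\X$, we have $\|x+z\|^2\le\|x\|^2+2\|x\|\ip{u_x}{z}+D^2\|z\|^2$.
\end{lemma}

\begin{lemma}\label{lem:dual}
The space $\X^*$ is separable. Let $f:K\to\R$ be concave, continuous and bounded above, and let $\beta>0$. Then $H=f-\frac\beta2\|\cdot\|^2$ has a unique maximizer $u^\star$ on $K$, and
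\[
H(u)\le H(u^\star)-\frac{\beta}{2D^2}\|u-u^\star\|^2\qquad(u\in K).
\]
\end{lemma}

Lemma~\ref{lem:dual} also settles measurability. Suppose that $H(u)$ is $\F_{t-1}$-measurable for each $u$. In a fixed dense sequence of $K$, choose the first point where $H>\sup H-1/l$. These points are $\F_{t-1}$-measurable and converge in norm to $u^\star$ as $l\to\infty$, so $u^\star$ is $\F_{t-1}$-measurable. The same argument applies to $u_x$ for $x\neq0$, since it maximizes $\ip{u}{x}/\|x\|-\|u\|^2/2$.

\subsubsection*{Step 2: A deterministic inequality}

\begin{lemma}\label{lem:cosh}
For all $x,z\in\X$ with $\|z\|<1$,
\[
e^{-\Psi_D(\|z\|)}\cosh\|x+z\|\le\cosh\|x\|+\ip{u_x}{z}\sinh\|x\| .
\]
\end{lemma}

\subsubsection*{Step 3: The first supermartingale}

Let $x=M_{t-1}-\bar z_t$, which is $\F_{t-1}$-measurable. Apply Lemma~\ref{lem:cosh} with $z=z_t$, and then use that $\cosh$ lies above its tangent lines:
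\begin{align*}
\E_{t-1}\big[e^{-\Psi_D(\|z_t\|)}\cosh\|M_t\|\big]
&\le\cosh\|x\|+\ip{u_x}{\bar z_t}\sinh\|x\|\\
&\le\cosh\big(\|x\|+\ip{u_x}{\bar z_t}\big)=\cosh\ip{u_x}{M_{t-1}}\le\cosh\|M_{t-1}\|.
\end{align*}
This proves (a).

\subsubsection*{Step 4: The second supermartingale}

Since $\psi_E(-y)=y-\log(1+y)$, the supremum in $S_t^*$ equals
\[
\Phi_t=\sup_{u\in K}\Big\{f_t(u)-\frac{\beta_t}2\|u\|^2\Big\},\qquad
f_t(u)=\sum_{i\le t}\big\{\log(1+\ip{u}{z_i})-\ip{u}{\bar z_i}\big\}.
\]
Set $f_0=0$ and $\Phi_0=0$. Each $f_t$ is concave, continuous and bounded above on $K$. Let $v_t$ be the maximizer of
\[
H_t(u)=f_{t-1}(u)-\ip{u}{\bar z_t}-\frac{\beta_t}2\|u\|^2 .
\]
By Step 1, $v_t$ is predictable. For $u\in K$, concavity of the logarithm gives
\[
\log(1+\ip{u}{z_t})\le\log(1+\ip{v_t}{z_t})+\frac{\|u-v_t\|\,\|z_t\|}{1-\|z_t\|}.
\]
Combining this with Lemma~\ref{lem:dual},
\begin{align*}
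\Phi_t&=\sup_{u\in K}\big\{H_t(u)+\log(1+\ip{u}{z_t})\big\}\\
&\le H_t(v_t)+\log(1+\ip{v_t}{z_t})+\sup_{r\ge0}\Big\{\frac{r\|z_t\|}{1-\|z_t\|}-\frac{\beta_tr^2}{2D^2}\Big\}.
\end{align*}
The last supremum equals $\kappa_t:=D^2\|z_t\|^2/\{2\beta_t(1-\|z_t\|)^2\}$, the $t$-th penalty in $S^*$. Therefore
\begin{align*}
\E_{t-1}e^{\Phi_t-\kappa_t}\le e^{H_t(v_t)}\big(1+\ip{v_t}{\bar z_t}\big)
&\le e^{H_t(v_t)+\ip{v_t}{\bar z_t}}\\
&=\exp\Big(f_{t-1}(v_t)-\frac{\beta_t}2\|v_t\|^2\Big)\le e^{\Phi_{t-1}},
\end{align*}
where the last step uses that $(\beta_t)$ is positive and nondecreasing. Thus $\E_{t-1}S_t^*\le S_{t-1}^*$. Integrability follows by induction, which proves (b).\qed

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}
The scalar empirical Bernstein supermartingale extends to Hilbert spaces without loss, and to $(2,D)$-smooth spaces at the cost of one quadratic term. Bousquet's inequality also has an empirical, time-uniform counterpart in these spaces. As a result, confidence balls can be valid under martingale dependence and still have the leading terms dictated by the central limit theorem and the LIL.

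\subsection{Future work}
The parameters in Theorem~\ref{thm:efficient} were chosen to keep the proof short, and its radius is trivial until $n$ is extremely large. A version that is competitive at moderate sample sizes would be valuable. It would also be useful to have computable upper bounds on $W_t$ in $L^p$ that are substantially smaller than $T_t$.

\appendix

\section{Proofs of auxiliary lemmas used in Theorem~\ref{thm:main}}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:primal}}
Let $a=\|x\|$, $b=\ip{u_x}{z}$ and $\phi(r)=\|x+rz\|^2-D^2r^2\|z\|^2$. By \eqref{eq:smooth}, $\phi$ is midpoint concave. It is continuous, hence concave. Let $p$ be a supergradient of $\phi$ at $0$. Since $\|x+rz\|\ge|a+rb|$, for all real $r$ we have
\[
a^2+pr\ge\phi(r)\ge a^2+2abr-D^2r^2\|z\|^2 .
\]
Letting $r\to0$ from both sides gives $p=2ab$. Hence $\phi(1)\le a^2+2ab$.\qed

\subsection{Proof of Lemma~\ref{lem:dual}}
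Let $u,v\in\X^*$ and $x,y\in\X$. Young's inequality and \eqref{eq:smooth} give
\begin{align*}
\tfrac12\|u+v\|^2+\tfrac12\|u-v\|^2
&\ge\ip{u+v}{x+y}+\ip{u-v}{x-y}-\tfrac12\|x+y\|^2-\tfrac12\|x-y\|^2\\
&\ge2\ip{u}{x}-\|x\|^2+2\ip{v}{y}-D^2\|y\|^2 .
\end{align*}
Maximizing over $x$ and $y$ yields
\begin{equation}\label{eq:dual}
\tfrac12\|u+v\|^2+\tfrac12\|u-v\|^2\ge\|u\|^2+D^{-2}\|v\|^2 .
\end{equation}
So $\X^*$ is uniformly convex, and hence reflexive by the Milman--Pettis theorem. Then $\X$ is reflexive too. As $\X^{**}=\X$ is separable, so is $\X^*$.

Put $\Delta=\sup_KH-H\ge0$. Applying \eqref{eq:dual} to $(u+v)/2$ and $(u-v)/2$, and using the concavity of $f$,
\[
\Delta(u)+\Delta(v)\ge2\Delta\Big(\frac{u+v}2\Big)+\frac{\beta}{4D^2}\|u-v\|^2\qquad(u,v\in K).
\]
Every maximizing sequence is therefore Cauchy, and there is a unique maximizer $u^\star$. Take $v=u^\star$ and iterate along successive midpoints to obtain
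\[
\Delta(u)\ge\frac{\beta}{4D^2}\|u-u^\star\|^2\Big(1+\frac12+\frac14+\cdots\Big)=\frac{\beta}{2D^2}\|u-u^\star\|^2 .
\]
This is the claim.\qed

\subsection{Proof of Lemma~\ref{lem:cosh}}
Let $a=\|x\|$, $s=\|z\|$ and $\ip{u_x}{z}=\theta s$ with $|\theta|\le1$. On $[0,\infty)$, the function $F(r)=\cosh\sqrt r=\sum_{k\ge0} r^k/(2k)!$ is increasing and convex, and $F'(r)/F(r)=\tanh(\sqrt r)/(2\sqrt r)\le1/2$. Put
\[
r_0=a^2+2a\theta s+s^2=\frac{1+\theta}2(a+s)^2+\frac{1-\theta}2(a-s)^2 .
\]
Lemma~\ref{lem:primal} gives $\|x+z\|^2\le r_0+(D^2-1)s^2$. Hence
\begin{equation}\label{eq:reduce}
e^{-(D^2-1)s^2/2}\cosh\|x+z\|\le F(r_0)\le\frac{1+\theta}2\cosh(a+s)+\frac{1-\theta}2\cosh(a-s).
\end{equation}
(In Euclidean space, convexity in $\theta$ is also the device behind the comparison inequalities of \cite{js}.)

For $y=\pm s$, \eqref{eq:psi} gives $e^y=e^{\psi_E(-y)}(1+y)\le e^{\psi_E(s)}(1+y)$. Therefore
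\[
\cosh(a+y)=\tfrac12\big(e^ae^y+e^{-a}e^{-y}\big)\le e^{\psi_E(s)}(\cosh a+y\sinh a).
\]
The right side of \eqref{eq:reduce} is thus at most $e^{\psi_E(s)}(\cosh a+\theta s\sinh a)$.\qed

\section{Proof of Theorem~\ref{thm:efficient}}\label{app:efficient}

By scaling we may take $B=1$, so that the radius $2$ always covers $\mu$. On $\R^J$ we write $|\cdot|_2$ and $|\cdot|_\infty$ for the usual norms, $y^{\otimes2}=yy^\top$, and $G_P$ for a vector with law $N(0,P)$.

\begin{lemma}\label{lem:heat}
Let $C\subset\R^J$ be Borel. For $P\succ0$, put
\[
U(y,P)=\Pb(y+G_P\in C),\qquad b(y,P)=\E\big[\mathbf 1\{y+G_P\in C\}P^{-1}G_P\big].
\]
If $v=\xi^\top P^{-1}\xi\le1/2$, then $P-\xi^{\otimes2}\succ0$ and
\[
\big|U(y+\xi,P-\xi^{\otimes2})-U(y,P)-\xi^\top b(y,P)\big|\le v^{3/2}.
\]
\end{lemma}

\begin{proof}
Assume $v>0$, and let $Z=\xi^\top P^{-1}G_P/\sqrt v$, a standard normal variable. After whitening by $P$, the laws $N(\xi,P-\xi^{\otimes2})$ and $N(0,P)$ differ only in the coordinate $Z$, where they are $N(\sqrt v,1-v)$ and $N(0,1)$. Let $\Lambda=\Lambda(Z)$ be their likelihood ratio. The quantity to bound is $|\E[\mathbf 1\{y+G_P\in C\}\,\Xi]|$, where $\Xi=\Lambda-1-\sqrt vZ$.

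Gaussian integration gives $\E\Lambda=1$, $\E[Z\Lambda]=\sqrt v$ and $\E\Lambda^2=(1-v^2)^{-1/2}e^{v/(1+v)}$. So $\E\Xi=0$ and $\E\Xi^2=(1+v)(e^{\chi(v)}-1)$, where $\chi(v)=\log\{\E\Lambda^2/(1+v)\}$. Now $\chi(0)=0$, and on $[0,1/2]$,
\[
\chi'(v)=\frac{2v^2}{(1-v)(1+v)^2}\le2v^2 .
\]
Thus $0\le\chi(v)\le2v^3/3\le1/12$, and $\E\Xi^2\le\frac32\cdot2\chi(v)\le2v^3$. An indicator has variance at most $1/4$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsubsection*{Step 1: Construction}
Fix a dense sequence in $\X$. Let $E_k$ be the span of its first $k$ terms, and let $\pi_k(x)$ be the distance from $x$ to $E_k$. The unit sphere of $E_k$ is compact, so there is a linear map $A_k:\X\to\R^{J_k}$, with coordinates in $K$, such that $\|x\|\le(1+1/k)|A_kx|_\infty$ on $E_k$. Comparing $x$ with a nearest point of $E_k$ gives
\begin{equation}\label{eq:sandwich}
|A_kx|_\infty\le\|x\|\le(1+1/k)|A_kx|_\infty+3\pi_k(x)\qquad(x\in\X).
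\end{equation}

Given $n$, let $k$ be the largest integer in $[1,n]$ with $J_k\le\log n$. Then $k\to\infty$ as $n\to\infty$. If there is no such $k$, or if $n<16$, set $R_n=2$. Otherwise drop the subscript $k$, and put $p=\lfloor n^{1/4}\rfloor$ and $\delta=n^{-1/16}$. Let $\bar X'$ be the average of $X_{p+1},\dots,X_n$, and define
\begin{align*}
Q_0&=\frac1p\sum_{i\le p}\{A(X_i-\bar X_p)\}^{\otimes2},&
h^2&=\delta+\frac1p\sum_{i\le p}\pi(X_i)^2,\\
Q_1&=\frac1n\sum_{p<i\le n}\{A(X_i-\bar X')\}^{\otimes2},&
h_1^2&=\frac1n\sum_{p<i\le n}\pi(X_i)^2,
\end{align*}
with $h,h_1\ge0$. Put
\[
Q=Q_0+3\delta I,\qquad \bar v=\frac{4J}{n\delta},\qquad
\varepsilon=h+\frac{J}{(n-p)\delta}+n\bar v^{3/2}+4\sqrt\delta .
\]
If $\varepsilon\ge\alpha$ or $\|Q_1-Q_0\|_{\mathrm{op}}>\delta$, set $R_n=2$. Otherwise let $q$ be the $(1-\alpha+\varepsilon)$-quantile of $|G_Q|_\infty$, with $Q$ held fixed, and set
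\begin{equation}\label{eq:Rn}
\sqrt n\,R_n=\Big(1+\frac1k\Big)(q+\delta^{1/4})+3\Big(h\log\frac2h+\frac{D^2h_1^2}{h}\Big)+\frac{2p}{\sqrt n}.
\end{equation}

\subsubsection*{Step 2: Coverage}
Condition on $\F_p$, which fixes $Q$, $h$ and $\varepsilon$. We may assume $\varepsilon<\alpha$. Then $q$ is fixed as well, $h<1$, and $\bar v\le n^{-2/3}\le1/2$. For $p\le t\le n$, let
\[
Y=\frac1{\sqrt n}\sum_{p<i\le n}(X_i-\mu),\quad
\xi_i=\frac{A(X_i-\mu)}{\sqrt n},\quad
y_t=\sum_{p<i\le t}\xi_i,\quad
P_t=Q-\sum_{p<i\le t}\xi_i^{\otimes2}.
\]
Note that $y_n=AY$ and $|\xi_i|_2^2\le4J/n$. We exclude three events.

\emph{The distance to $E$.} Apply \eqref{eq:smooth} to $x+e$ and $y+e'$, and minimize the right side over $e,e'\in E$. This shows that $\X/E$, with norm $\pi$, is $(2,D)$-smooth. If this quotient is trivial, then $\pi(Y)=0$. Otherwise apply \eqref{eq:balla} in it to $X_{p+1},\dots,X_n$, with level $h$, $m_t=0$ and $\lambda_t=1/(h\sqrt n)\le n^{-15/32}\le1/2$. Since $\Psi_D(s)\le D^2s^2$ for $s\le1/2$, outside an event of probability at most $h$ we have
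\begin{equation}\label{eq:quotient}
\pi(Y)\le h\log(2/h)+D^2h_1^2/h .
\end{equation}

\emph{The remaining covariance.} Orthogonality of martingale increments gives $\E|y_n|_2^2\le J$. So $|y_n|_2^2\le(n-p)\delta$ outside an event of probability at most $J/\{(n-p)\delta\}$. If this bound holds and $\|Q_1-Q_0\|_{\mathrm{op}}\le\delta$, then the identity $P_n=Q-Q_1-y_n^{\otimes2}/(n-p)$ gives
\begin{equation}\label{eq:Pn}
\delta I\preceq P_n\preceq4\delta I .
\end{equation}

\emph{The Gaussian event.} Use Lemma~\ref{lem:heat} with $C=\{y:|y|_\infty>q\}$, so that $U(0,Q)=\alpha-\varepsilon$. Let $\nu$ be the first $t\in\{p,\dots,n\}$ at which $P_t\succeq\delta I$ fails, with $\nu=n$ if there is none. On $\{p<t\le\nu\}$, we have $\xi_t^\top P_{t-1}^{-1}\xi_t\le\bar v$, and $b(y_{t-1},P_{t-1})$ is bounded and predictable. Since $\E_{t-1}\xi_t=0$, summing the lemma over these $t$ gives
\[
\E U(y_\nu,P_\nu)\le\alpha-\varepsilon+n\bar v^{3/2}.
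\]
Let $\Omega_0$ be the event that \eqref{eq:Pn} holds and $|y_n|_\infty>q+\delta^{1/4}$. On $\Omega_0$ we have $\nu=n$, because $P_t$ decreases. Chebyshev's inequality, applied in a coordinate where $|y_n|_\infty$ is attained, gives $U(y_n,P_n)\ge1-4\sqrt\delta$ on $\Omega_0$. Hence
\[
\Pb(\Omega_0)\le\alpha-\varepsilon+n\bar v^{3/2}+4\sqrt\delta .
\]

The three probability bounds add up to $\alpha$. Outside the three events, either the covariance check fails and $R_n=2$, or both \eqref{eq:quotient} and $|AY|_\infty\le q+\delta^{1/4}$ hold. In the second case, \eqref{eq:sandwich} and the bound $\sqrt n\|\bar X_n-\mu\|\le\|Y\|+2p/\sqrt n$ give $\|\bar X_n-\mu\|\le R_n$. This proves (i).

\subsubsection*{Step 3: The limit}
Let the data be iid. Let $Q_\star$ be the covariance of $AX$, and let $\varrho=\E\pi(X)^2$. Both depend on $n$ through $k$, and $\varrho\to0$ by dominated convergence.

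Consider the averages, over either part of the sample, of the coordinates of $AX_i$, of their pairwise products, and of $\pi(X_i)^2$. There are $O(\log^2n)$ such averages, and all summands lie in $[-1,1]$. By Hoeffding's inequality, each differs from its mean by more than $n^{-1/10}$ with probability at most $2\exp(-pn^{-1/5}/2)$. Since $Jn^{-1/10}=o(\delta)$ and $Jp/n=o(\delta)$, the Borel--Cantelli lemma shows that, almost surely,
\[
\|Q_0-Q_\star\|_{\mathrm{op}}+\|Q_1-Q_\star\|_{\mathrm{op}}=o(\delta),\qquad
h^2=\varrho+\delta+o(\delta),\qquad h_1^2=\varrho+o(\delta).
\]
Fix such a sample path. Then $h\to0$ and $\varepsilon\to0$. For large $n$, we have $h_1\le h$ and the radius is given by \eqref{eq:Rn}. It remains to show that $q\to q_\alpha$.

Eventually $Q_\star\preceq Q\preceq Q_\star+4\delta I$. So $G_Q$ has the law of $AG+G'$, where $G'$ is an independent centered Gaussian vector with $\E|G'|_2^2\le4J\delta\to0$. By \eqref{eq:sandwich}, $|A_kG|_\infty\to\|G\|$. Thus $|G_Q|_\infty$ converges in law to $\|G\|$. The support of $G$ is a nonzero closed linear subspace, so the distribution function of $\|G\|$ is strictly increasing on $[0,\infty)$. The quantiles therefore converge, which proves (ii).

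For the converse, suppose that $r<r'<q_\alpha$. The central limit theorem gives
\[
\limsup_n\Pb(\|\bar X_n-\mu\|\le R_n')\le\Pb(\|G\|\le r')<1-\alpha,
\]
which contradicts (i).\qed

\section{Remaining proofs}\label{app:rest}

\subsection{Proof of Proposition~\ref{prop:optimal}}
Take $\lambda_t=1$ and $m_t=\mu_t=0$. A martingale with small symmetric steps can reach any given $x\in\X$ with positive probability. Hence
\[
\E\big[e^{-g(\|z\|)}\cosh\|x+z\|\big]\le\cosh\|x\|
\]
for every $x$ and every centered, finitely valued $z$ with $\|z\|<1$.

For the first claim, fix a unit vector $x_0$. Take $x=ax_0$ and $z=\zeta x_0$, where $\zeta$ is centered with values $-s$ and $\epsilon$, for $s,\epsilon\in(0,1)$. Dividing by $\cosh a$ and letting $a\to\infty$ gives
\[
\epsilon e^{-s-g(s)}+se^{\epsilon-g(\epsilon)}\le s+\epsilon .
\]
Subtract $s$, divide by $\epsilon$, and let $\epsilon\downarrow0$. The result is $e^{-s-g(s)}\le1-s$, that is, $g(s)\ge\psi_E(s)$.

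For the second claim, replace $x$ by $\epsilon x$ and let $z=\pm\epsilon y$ with equal probabilities. Comparing the terms of order $\epsilon^2$ gives \eqref{eq:smooth} with $C$ in place of $D$.\qed

\subsection{Proofs of Corollaries~\ref{cor:ball} and~\ref{cor:closed}}
For \eqref{eq:balla}, apply Ville's inequality to $S$ and use $e^a\le2\cosh a$. For \eqref{eq:ballb}, apply it to $S^*$ and bound the supremum below by its value at $u=u_{M_t}$. Then use $\psi_E(-\ip{u}{z})\le\ip{u}{z}^2/\{2(1-\|z\|)\}$, which follows from \eqref{eq:psi}.

For Corollary~\ref{cor:closed}, fix $\eta>0$ and take $\lambda_t=\lambda=\eta/(1+c\eta)$. Then $\lambda c<1$, $\lambda/(1-\lambda c)=\eta$ and $1/\lambda=c+1/\eta$. For \eqref{eq:closeda} we may assume $2e^{-L}<1$. When $T_t\le\tau$, \eqref{eq:psi} and \eqref{eq:balla} with $\alpha=2e^{-L}$ give
\[
\|N_t\|\le cL+\frac L\eta+\frac{D^2\tau\eta}2 .
\]
The choice $\eta=\sqrt{2L/(D^2\tau)}$ proves \eqref{eq:closeda}.

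Next take $\beta_t=D\eta\sqrt\tau$ and $\alpha=e^{-L}$. When $T_t\le\tau$ and $W_t\le w$, \eqref{eq:ballb} gives $\lambda\|N_t\|\le L+\lambda\eta w/2+D\eta\sqrt\tau$. Equivalently,
\[
\|N_t\|\le D\sqrt\tau+cL+\frac L\eta+\frac\eta2\big(w+2cD\sqrt\tau\big).
\]
The choice $\eta=\sqrt{2L/(w+2cD\sqrt\tau)}$ proves \eqref{eq:closedb}.\qed

\subsection{Proof of Proposition~\ref{prop:limit}}
For $x\in\X$, define $\phi_x(u)=\ip{u}{x}^2$ on $K$. Since $\|\phi_x-\phi_y\|_\infty\le(\|x\|+\|y\|)\|x-y\|$, the closed span of these functions is a separable Banach space. Apply the strong law of large numbers \cite[Chapter 7]{lt} to $X_i$, to $\|X_i-\mu\|^2$ and to $\phi_{X_i-\mu}$. As $m_t\to\mu$, we obtain
\begin{equation}\label{eq:slln}
T_t/t\to\sigma^2,\qquad W_t/t\to\sigma_*^2\qquad\text{almost surely}.
\end{equation}

Fix such a path. The numbers $a_t=\sqrt{2L/\hat w_{t-1}}$ do not depend on $n$, and they converge to $a=\sqrt{2L}/\sigma_*$. In particular they are bounded. So for large $n$ we have $\lambda_t=a_t/\sqrt n$ for all $t\le n$, and $\max_{t\le n}\|z_t\|\to0$. Moreover, $n^{-1}\sum_{t\le n}|a_t^2-a^2|\to0$, which gives
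\[
\sum_{t\le n}\|z_t\|^2\to a^2\sigma^2,\qquad
\sup_{u\in K}\sum_{t\le n}\ip{u}{z_t}^2\to a^2\sigma_*^2=2L .
\]
Also $\beta_n\to Da\sigma$, and the indices $t\le n_0$ contribute $O(n_0/n)$ to the last sum in \eqref{eq:ballb}. The four terms of \eqref{eq:ballb} therefore tend to $L$, $L$, $Da\sigma/2$ and $Da\sigma/2$. Since $n^{-1/2}\sum_{t\le n}\lambda_t\to a$, the scaled radius tends to $2L/a+D\sigma=\sigma_*\sqrt{2L}+D\sigma$.\qed

\subsection{Proofs of Corollaries~\ref{cor:stitch} and~\ref{cor:lil}}
For integers $k,l\ge0$, apply \eqref{eq:closedb} with
\[
w=c^2\rho^k,\qquad\tau=c^2\rho^{k+l},\qquad e^{-L}=\frac{\alpha}{(1+1/\epsilon)^2(k+1)^\rho(l+1)^\rho}.
\]
Since $\sum_{j\ge1}j^{-\rho}\le1+1/\epsilon$, the error probabilities sum to at most $\alpha$. At time $t$, choose $k=\lceil\log_\rho(\bar W_t/c^2)\rceil$ and $k+l=\lceil\log_\rho(\bar T_t/c^2)\rceil$. Then $W_t\le w\le\rho\bar W_t$, $T_t\le\tau\le\rho\bar T_t$ and $L\le\ell_t$. This proves Corollary~\ref{cor:stitch}.

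Coverage in Corollary~\ref{cor:lil} follows from a union bound over $j$. For iid data and fixed $\epsilon$ and $\alpha$, \eqref{eq:slln} gives $\ell_t\sim\rho\log\log t$. Hence $r_t(\epsilon,\alpha)/\sqrt{2t\log\log t}\to\rho\sigma_*$. Taking $\epsilon=1/j$ and letting $j\to\infty$ bounds the limit superior by $\sigma_*$. For all $\epsilon$ and $\alpha$ we also have
\[
r_t(\epsilon,\alpha)\ge\sqrt{2\bar W_t\log\big(2+\log_2(\bar W_t/c^2)\big)},
\]
which gives the matching limit inferior.

Finally, apply the scalar LIL to $\ip{u}{X_i}$ along a sequence of $u\in K$ whose variances tend to $\sigma_*^2$. This shows that
\[
\limsup_{t\to\infty}\|\bar X_t-\mu\|\sqrt{\frac{t}{2\log\log t}}\ge\sigma_*\qquad\text{almost surely}.
\]
Any sequence of radii inherits this lower bound on the event that it covers $\mu$ at all times.\qed

\end{document}
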